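\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{The Yau--Zuo upper estimate conjecture and a sharp bound for discriminants of gradient maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the sharp upper estimate conjecture of Yau and Zuo for all weighted homogeneous isolated hypersurface singularities, in any number of variables. If the weights are $w_i\le1/2$ and the Milnor number is $\mu$, the Lie algebra of derivations of the moduli algebra has dimension at most $\mu\sum_i(1-2w_i)/(1-w_i)$. Brieskorn singularities attain this value. We deduce the estimate from the same bound for the multiplicity of the discriminant of the gradient map. The proof slices by the partial derivatives in order of degree and uses the symmetry of the Hessian to control the degenerate slices. A geometric consequence is a sharp bound for the Milnor number of the general polar curve.
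\end{abstract}

\section{Introduction}

An isolated hypersurface singularity $V$ of given dimension is determined by its moduli algebra $A(V)$ \cite{MY}. The derivations of $A(V)$ form a solvable Lie algebra \cite{Yau}, whose dimension $\lambda(V)$ is called the Yau number \cite{EK}. For a weighted homogeneous singularity, the weights determine the dimension of $A(V)$ but not the Yau number. Yau and Zuo conjectured a sharp upper bound for it in terms of the weights. We prove this bound.

\paragraph*{The conjecture and the main theorem.}
Let $f\in\C[x_1,\ldots,x_n]$ be weighted homogeneous of degree one, with an isolated critical point at the origin, and let $V=\{f=0\}$. We use the standard normalization \cite{Saito}
\begin{equation}\label{eq:weights}
 \tfrac12\ge w_1\ge\cdots\ge w_n>0
\end{equation}
of the weights. Put $y_i=\partial f/\partial x_i$. Then $A(V)=\C[x]/(y_1,\ldots,y_n)$ has dimension $\mu=\prod_i(1/w_i-1)$ \cite{MO}.

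For the Brieskorn polynomial $x_1^{a_1}+\cdots+x_n^{a_n}$, a basis of derivations consists of the fields $m\,\partial/\partial x_i$, where $m$ is a nonzero monomial of $A(V)$ divisible by $x_i$. Hence $\lambda(V)=\sum_i(a_i-2)\prod_{j\ne i}(a_j-1)$. The conjecture \cite{YZ} asserts that this expression, with $a_i=1/w_i$, bounds $\lambda(V)$ for every $f$.

\begin{maintheorem}
For every $n\ge1$ and every $f$ as above,
\begin{equation}\label{eq:main}
 \lambda(V)\le n\mu-\sum_{i=1}^n\prod_{j\ne i}\Bigl(\frac1{w_j}-1\Bigr)
 =\mu\sum_{i=1}^n\frac{1-2w_i}{1-w_i}.
\end{equation}
Equality holds for Brieskorn polynomials.
\end{maintheorem}

The normalization \eqref{eq:weights} is needed. For $x_1x_2$ with weights $(2/3,1/3)$, the right side of \eqref{eq:main} is $-1/2$.

Yau and Zuo \cite{YZ} proved the conjecture for binomials in two variables. Hussain, Yau, and Zuo \cite{HYZ} proved it for trinomials in three variables. Both proofs compute $\lambda(V)$ for explicit normal forms. A different conjecture of Yau, that $A(V)$ has no derivations of negative weight, was proved recently in \cite{CLYZ,Ma}. Our argument does not use that result.

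\paragraph*{Geometric applications.}
The ring $\C[x]$ is free of rank $\mu$ over $\C[y]$. Let $H$ be the Hessian matrix of $f$, and let $\Delta\in\C[y]$ be the norm of $\det H$. This is the discriminant of the gradient map $\nabla f$. The main theorem follows from a bound for its multiplicity at the origin.

\begin{theorem}\label{thm:disc}
If $w_1<1/2$, then
\[
 \ord_0\Delta\le\mu\sum_{i=1}^n\frac{1-2w_i}{1-w_i}.
\]
\end{theorem}

Equality holds for Brieskorn polynomials and for homogeneous polynomials. The same examples attain the next bound, which concerns the polar curves studied by Teissier \cite{Teissier}.

\begin{corollary}\label{cor:polar}
Let $n\ge2$ and $w_1<1/2$. For general $a\in\C^n$, the polar curve $\Gamma=\{x:\nabla f(x)\in\C a\}$ has Milnor number
\[
 \mu(\Gamma)\le1-\mu+\mu\sum_{i=1}^n\frac{1-2w_i}{1-w_i}.
\]
\end{corollary}

\paragraph*{Outline of the proof and organization.}
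We follow the order of $\Delta$ along a path of monomial valuations in which $y_1,y_2,\ldots$ successively become small. At stage $k$ the valuations are centered on the slice $y_1=\cdots=y_k=0$. If $x_{k+1},\ldots,x_n$ are independent on every component of the slice, we can replace $\det H$ by its leading $k\times k$ minor. The degree of that minor gives exactly the required growth rate.

In general these coordinates satisfy relations. For $f=x_1^ax_2+x_2^b$, the first slice contains the line $x_2=0$, on which $H_{11}$ vanishes and $\det H$ does not. When all weights are at most $1/3$, each relation adds at most $1/3$ to the growth rate. The symmetry of $H$ shows that a relation on one slice remains approximately true at later stages. We turn this into a gain by adding a truncated correction to the order of $\Delta$. After averaging over truncations, the gain covers the loss. The averaging is modeled on Knopp's integral form of Carleman's inequality \cite{Knopp}. Variables of weight greater than $1/3$ occur at most quadratically and are treated separately.

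Section~\ref{sec:app} relates $\Delta$ to derivations and polar curves. Sections~\ref{sec:slice}--\ref{sec:proof} prove Theorem~\ref{thm:disc} and the main theorem. The appendices contain an exchange lemma, a scalar inequality, and the estimates for large weights.

\section{Derivations and polar curves}\label{sec:app}

\begin{lemma}\label{lem:corank}
$\lambda(V)\le\ord_0\Delta$.
\end{lemma}

\begin{proof}
A derivation of $A(V)$ is given by the images $g_a$ of the $x_a$, subject to $\sum_aH_{ia}g_a=0$ for all $i$. Thus $\lambda(V)$ is the corank of $H$ acting on $A(V)^n$. As a $\C[y]$-linear endomorphism of $\C[x]^n$, the matrix $H$ has determinant $\Delta$, and its value at $y=0$ is this action. The order of a determinant at a point is at least the corank there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polar}]
For general $a$, the polynomial $\Delta(ta)$ has order $\ord_0\Delta$ in $t$. In particular it is nonzero, so $\Gamma$ is an isolated complete intersection singularity. The length of $\mathcal O_{\Gamma,0}/(\det H)$ is this order. By the L\^e--Greuel formula \cite{Le,Greuel}, the length also equals $\mu(\Gamma)+\mu-1$. Apply Theorem~\ref{thm:disc}.
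\end{proof}

\section{Slicing by the partial derivatives}\label{sec:slice}

From now on assume $w_1<1/2$, and put
\[
 d_i=1-w_i=\deg y_i,\qquad \theta_i=1/d_i,\qquad \sigma_i=1-2w_i.
\]
We write $[k]=\{1,\ldots,k\}$, $(k,n]=\{k+1,\ldots,n\}$, and $w(U)=\sum_{a\in U}w_a$. Let $Y_k$ be the subspace $y_1=\cdots=y_k=0$ of the target, and let $C_k=(\nabla f)^{-1}(Y_k)$. Each irreducible component of $C_k$ is weighted homogeneous, has dimension $n-k$, and is finite over $Y_k$.

\subsection{Branches}

Let $X$ be a component of some $C_e$ on which $\det H$ is not identically zero. Let $\nu_X$ be its degree over $Y_e$, and let $N_X$ be the norm from $X$ to $Y_e$. For a weighted homogeneous polynomial $g$, the norm $N_X(g)$ is a weighted homogeneous polynomial of degree $\nu_X\deg g$.

Let $y$ be a point of $Y_e$ with coordinates in an algebraically closed field. The value at $y$ of $N_X(T-\sum_au_ax_a)$ is a product of linear forms in $T,u$. Its factors define the fiber $X_y$, a multiset of $\nu_X$ points, and $N_X(g)(y)=\prod_{x\in X_y}g(x)$. If $y$ is a generic point of $Y_j$, $j\ge e$, every point of $X_y$ is a generic point of a component of $C_j$. The number of points belonging to each component does not depend on $y$. For $J\subset[n]$, let $c_j(J)$ be the average over this fiber of
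\[
 |J|-\trdeg_\C\C(x_a:a\in J).
\]

Let $\Bbbk$ be an algebraic closure of $\C(\eta_{e+1},\ldots,\eta_n)$. The field $\K=\Bbbk((t^\R))$ of Hahn series is algebraically closed \cite{MacLane}. Denote its valuation by $v$. Given real numbers
\[
 \xi_{e+1}\ge\cdots\ge\xi_k>0=\xi_{k+1}=\cdots=\xi_n,
\]
take the point $y\in Y_e$ with $y_l=\eta_lt^{\xi_l}$ for $l>e$. We call the points of $X_y$ the \emph{branches}, and write $\av{\cdot}$ for an average over them. Their coordinates are integral. Their reductions $\bar x$ form the fiber over a generic point of $Y_k$.

The derivations $D_l=\eta_l\partial/\partial\eta_l$ act on $\K$ coefficientwise, so $v(D_lg)\ge v(g)$. Put $dg=(D_lg)_{l>e}\in\K^{n-e}$. Differentiating $\nabla f(x)=y$ gives
\begin{equation}\label{eq:G}
 D_lx_a=G_{al}\,y_l,\qquad G=H(x)^{-1}.
\end{equation}
Since the characteristic is zero, the rank of $(dx_a)_{a\in J}$ is the transcendence degree of $\C(x_a:a\in J)$. The same holds for the fibers obtained by setting some of the $\eta_l$ equal to zero.

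\subsection{Persistence of relations}

The next lemma uses the fact that the map is a gradient.

\begin{lemma}\label{lem:lip}
Let $e<j\le k$, and obtain $y'$ from $y$ by setting $\eta_{e+1}=\cdots=\eta_j=0$. There is a bijection $x\mapsto x'$ from $X_y$ to $X_{y'}$ such that $v(x_l-x_l')\ge\xi_j$ for all $l>k$.
\end{lemma}

\begin{proof}
Let $e<i\le j$ and $l>k$. By \eqref{eq:G} and the symmetry of $G$,
\[
 D_ix_l=\frac{y_i}{y_l}\,D_lx_i,\qquad\text{so}\qquad v(D_ix_l)\ge\xi_i\ge\xi_j.
\]
The coefficients of $x_l$ at exponents below $\xi_j$ are therefore killed by $D_{e+1},\ldots,D_j$. They lie in the algebraic closure $\Bbbk'$ of $\C(\eta_{j+1},\ldots,\eta_n)$.

Let $(\zeta_l)_{l>k}$ be the truncation of $(x_l)_{l>k}$ below $\xi_j$ on one branch, and suppose that exactly $r$ branches have this truncation. Consider
\[
 \prod_{x\in X_y}\Bigl(t^{\xi_j}T+\sum_{l>k}u_l(\zeta_l-x_l)\Bigr).
\]
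This is a specialization of the norm, hence a polynomial in $T,u,\eta_{e+1},\ldots,\eta_j$ over $\Bbbk'((t^\R))$. Its initial form with respect to $t$ has degree $r$ in $T$. The coefficient of $T^r$ is a product of nonzero linear forms in $u$ over $\Bbbk'$, so it is unchanged by setting $\eta_{e+1}=\cdots=\eta_j=0$. Thus the corresponding product over $X_{y'}$ also has an initial form of degree $r$ in $T$. This says that exactly $r$ points of $X_{y'}$ have the truncation $\zeta$. Apply this to each truncation.
\end{proof}

Suppose that the coordinates indexed by $J\subset(k,n]$ are algebraically independent on $X$. The \emph{radii} of $J$ on a branch are the valuations of the $|J|$ elementary divisors of the integral matrix $(dx_l)_{l\in J}$.

\begin{corollary}\label{cor:radii}
The average number of positive radii of $J$ is $c_k(J)$. For $e<j\le k$, the average number of radii that are at least $\xi_j$ is at least $c_j(J)$.
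\end{corollary}

\begin{proof}
The number of positive radii is the corank of $(d\bar x_l)_{l\in J}$. By Lemma~\ref{lem:lip}, the matrix $(dx_l)_{l\in J}$ is congruent modulo $t^{\xi_j}$ to $(dx'_l)_{l\in J}$, whose average corank is $c_j(J)$.
\end{proof}

\subsection{Variables of large weight}

Let $h$ be the number of weights greater than $1/3$. Thus $\theta_i>3/2$ exactly when $i\le h$. For $1\le s\le3/2$, put
\[
 k(s)=\#\{i:\theta_i>s\}\ge h.
\]
For a component $X$ of $C_h$, let $S$ be the set of $l>h$ for which $x_l$ is transcendental over $\C(x_{l+1},\ldots,x_n)$ on $X$. Put $S_k=S\cap(k,n]$.

Let $Z\subset X$ be a component of $C_k$, and put $c=|S_k|-\trdeg\C(x_l:l\in S_k)$ on $Z$. Scan the indices $a=n,n-1,\ldots,1$. Place $a$ in a set $I$ if, on $Z$, the function $x_a$ is transcendental over the coordinates indexed by $S_k$ and by the earlier choices. Then $|I|=c+|(k,n]\setminus S|$. Hence
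\begin{equation}\label{eq:E}
 w(I)-w\bigl((k,n]\setminus S\bigr)\le\frac c3+E_k,\qquad
 E_k:=\sum_{a\in I,\ a\le h}\Bigl(w_a-\frac13\Bigr)+\sum_{l>k,\ l\notin S}\Bigl(\frac13-w_l\Bigr).
\end{equation}
We write $\av{E_k}$ for the average over the fiber of $X$ above a generic point of $Y_k$.

\begin{proposition}\label{prop:heavy}
The function $\det H$ is not identically zero on any component of $C_h$. Moreover, summing over these components,
\[
 \sum_X\nu_X\int_1^{3/2}\av{E_{k(s)}}\,ds\le\mu\sum_{a\le h}\sigma_a\Bigl(\theta_a-\frac32\Bigr).
\]
\end{proposition}

The proof is in Appendix~\ref{app:heavy}. If $w_1\le1/3$, then $X=\C^n$ and $E_k=0$, so nothing needs to be proved. The first assertion implies that
\begin{equation}\label{eq:split}
 \sum_X\nu_X=\mu,\qquad \Delta|_{Y_h}=\prod_XN_X(\det H)\ne0.
\end{equation}

\section{The truncated potential}\label{sec:potential}

Fix a component $X$ of $C_h$. For $1\le s\le3/2$, take the branches with
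\[
 \xi_l(s)=\max(1-s/\theta_l,0),\qquad l>h,
\]
and let $k=k(s)$. For $J\subset S_k$, let $\alpha(J)$ be the least valuation of a maximal minor of $(dx_l)_{l\in J}$, with $\alpha(\varnothing)=0$. This is finite and nondecreasing in $J$. For levels $b_l\in[0,\infty]$, define
\begin{equation}\label{eq:B}
 B(b)=\min_{J\subset S_k}\Bigl\{\alpha(J)+\sum_{l\in S_k\setminus J}b_l\Bigr\}.
\end{equation}
We call a set $J$ attaining the minimum a \emph{minimizer}.

Let $b_l:[1,3/2]\to[0,\infty]$, $l\in S$, be continuous. Assume that $b_l=0$ for $s\le\theta_l$. For $s>\theta_l$, assume that $b_l$ is positive, that it is $C^1$ where finite, and that $b_l+w_ls$ is nondecreasing. Put
\[
 \Phi(s)=\av{v(\det H)+B(b(s))}.
\]
At $s=3/2$, all $\xi_l$ vanish and the branches have coordinates in $\Bbbk$. At $s=1$, we have $k=n$ and $\xi_l=w_l$. Thus
\begin{equation}\label{eq:ends}
 \Phi(3/2)=0,\qquad
 \nu_X\Phi(1)=\min\Bigl\{\sum_lw_l\delta_l:\ y^\delta\text{ occurs in }N_X(\det H)\Bigr\}.
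\end{equation}

\begin{proposition}\label{prop:rate}
The function $\Phi$ is absolutely continuous. Let $s\in(1,3/2)$ be a point of differentiability different from all $\theta_i$, and choose any minimizer $J$ on each branch. Then
\begin{equation}\label{eq:rate}
 -\Phi'(s)\le\sum_{i\le k}\sigma_i+\av{E_k+\frac c3-\sum_{l\in S_k\setminus J}\bigl(w_l+b_l'(s)\bigr)}.
\end{equation}
\end{proposition}

\begin{proof}
We first express $\Phi$ as the valuation of a polynomial, then use the degree of that polynomial. Fix an open interval on which $k(s)=k$, and let $s$ lie in its closure. We may use $S_k$ in \eqref{eq:B} at the endpoints too, because any additional indices have $b_l=0$ and $\alpha$ is nondecreasing.

For $T\subset(h,k]$ and $U\subset[n]$ with $|U|=|T|+n-k$, put
\[
 m_{T,U}=\det(H_{ia})_{i\in[k]\setminus T,\ a\notin U}\prod_{l\in T}y_l,\qquad
 \beta_U(s)=\sum_{l\in S_k\setminus U}b_l(s).
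\]
This polynomial is weighted homogeneous, with
\begin{equation}\label{eq:deg}
 \deg m_{T,U}=\sum_{i\le k}\sigma_i+w(U)-w((k,n]).
\end{equation}
Jacobi's formula for complementary minors and \eqref{eq:G} give
\begin{equation}\label{eq:jacobi}
 v(m_{T,U})=v(\det H)+v\bigl(\det(D_lx_a)_{a\in U,\ l\in T\cup(k,n]}\bigr).
\end{equation}
We claim that on each branch
\begin{equation}\label{eq:min}
 \min_{T,U}\{v(m_{T,U})+\beta_U\}=v(\det H)+B(b).
\end{equation}
By Laplace expansion, the last term of \eqref{eq:jacobi} is at least $\alpha(U\cap S_k)$. This proves one inequality.

For the other, take a minimizer $J$. Let $\Lambda\subset\Bbbk^{n-h}$ be the reduction of the lattice of integral vectors in the $\K$-span of $(dx_l)_{l\in J}$. It has dimension $|J|$. Let $\mathbf e_l$ be the unit vectors. For $l>k$, we have $\eta_l\mathbf e_l=dy_l=\sum_aH_{la}dx_a$. Hence a basis of $\Lambda$ can be completed to a basis of $\Bbbk^{n-h}$ by vectors $d\bar x_a$, $a\in I'$, and $\mathbf e_l$, $l\in(h,k]\setminus T$, for suitable $I'$ and $T$. With $U=J\cup I'$, the last term of \eqref{eq:jacobi} equals $\alpha(J)$. This proves \eqref{eq:min}.

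When $s$ is in the open interval, we can take $I'\subset I$. Indeed, if $l\in S_k\setminus J$ and $d\bar x_l\notin\Lambda$, then $\alpha(J\cup\{l\})=\alpha(J)$. This contradicts minimality, since $b_l>0$. So $\Lambda$ contains $d\bar x_l$ for all $l\in S_k$. The vectors $d\bar x_a$ with $a\in S_k\cup I$ span the space of vectors supported on $(k,n]$, and the assertion follows. By \eqref{eq:deg} and \eqref{eq:E}, the resulting minimizing pair $(T,U)$ satisfies
\begin{equation}\label{eq:cost}
 \gamma_{T,U}:=\deg m_{T,U}-\beta_U'(s)
 \le\sum_{i\le k}\sigma_i+E_k+\frac c3-\sum_{l\in S_k\setminus J}(w_l+b_l').
\end{equation}

Introduce indeterminates $\epsilon_{T,U}$ and put
\[
 \mathcal N=N_X\Bigl(\sum_{T,U}\epsilon_{T,U}\,m_{T,U}\Bigr)\in\C[y_{h+1},\ldots,y_n,\epsilon].
\]
Give $y_l$ the valuation $\xi_l(s)$ and $\epsilon_{T,U}$ the valuation $\beta_U(s)$. By \eqref{eq:min} and Gauss's lemma, $\nu_X\Phi(s)$ is the least valuation of a monomial of $\mathcal N$. There are finitely many monomials, so $\Phi$ is absolutely continuous on each closed interval, hence on $[1,3/2]$.

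The initial form of $\mathcal N$ is the product of the initial forms of its linear factors, one for each branch. Give $\epsilon_{T,U}$ the grade $\gamma_{T,U}$ and take the lowest graded part of each initial form. The product of these parts is nonzero. Thus $\mathcal N$ has a monomial $y^\delta\epsilon^r$ of least valuation for which $\sum r_{T,U}\gamma_{T,U}$ is at most the sum of the bounds \eqref{eq:cost} over the branches. Homogeneity gives $\sum_ld_l\delta_l=\sum r_{T,U}\deg m_{T,U}$. The valuation of this monomial, as a function of $s$, bounds $\nu_X\Phi$ from above and equals it at the given point. The derivatives agree there, so
\[
 -\nu_X\Phi'(s)=\sum_{l\le k}d_l\delta_l-\sum r_{T,U}\beta_U'(s)\le\sum r_{T,U}\gamma_{T,U}.
\]
This proves \eqref{eq:rate}.
\end{proof}

By \eqref{eq:ends}, the endpoint values of $\Phi$ do not depend on the levels. It remains to choose levels for which the last sum in \eqref{eq:rate} compensates for $c/3$.

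\section{A lower bound for the gain}\label{sec:gain}

\subsection{A family of truncation levels}

For $1\le s\le3/2$, $\rho>0$, and $1\le\theta<s$, define
\begin{gather*}
 \kappa(s)=\frac7{6s}-\frac23>0,\qquad
 \varphi(s,\rho)=\kappa(s)\log\rho+\frac{2\rho}{3s},\\
 \chi(s,\theta)=\varphi\Bigl(s,1-\frac\theta s\Bigr)+\frac23\Bigl(1-\frac\theta s\Bigr).
\end{gather*}
For $1\le\theta\le\theta'\le3/2$, these functions satisfy
\begin{equation}\label{eq:kernel}
 \int_\theta^{\theta'}\varphi(s,1-s/\theta')\,ds=\int_\theta^{\theta'}\chi(s,\theta)\,ds.
\end{equation}
The terms containing the factor $1/s$ agree under the substitution $s\mapsto\theta\theta'/s$. The other terms agree because
\[
 \int_\theta^{\theta'}\log(1-s/\theta')\,ds=\int_\theta^{\theta'}\bigl\{\log(1-\theta/s)-(1-\theta/s)\bigr\}\,ds,
\]
as one sees by differentiating in $\theta'$.

For $0\le\tau<1$ and $s>\theta_l$, let $b_l(s,\tau)$ be the solution $b>0$ of
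\begin{equation}\label{eq:level}
 \int_{\theta_l}^s\Bigl(\frac{\kappa(r)}{b+w_l(s-r)}+\frac2{3r}\Bigr)\,dr=1-\tau.
\end{equation}
As $b$ increases, the left side decreases from $+\infty$ to $\frac23\log(s/\theta_l)<1$. If there is no solution, put $b_l=\infty$. For $s\le\theta_l$, put $b_l=0$. Implicit differentiation, with $b+w_ls$ as the unknown, gives
\begin{equation}\label{eq:flux}
 w_l+\partial_sb_l=\Bigl(\frac{\kappa(s)}{b_l}+\frac2{3s}\Bigr)\partial_\tau b_l>0
\end{equation}
wherever $0<b_l<\infty$. For each $\tau$, these levels satisfy the assumptions of Section~\ref{sec:potential}.

\begin{lemma}\label{lem:scalar}
For $\theta_l<s\le3/2$,
\[
 \chi(s,\theta_l)-\varphi\bigl(s,b_l(s,0)\bigr)\ge\tfrac13.
\]
\end{lemma}

This is an inequality in two real variables. Appendix~\ref{app:scalar} reduces it by concavity to two inequalities in one variable and proves them.

\subsection{The gain on one branch}

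Fix $s\in(1,3/2)$ different from all $\theta_i$, and fix a branch. Let $\rho_1,\ldots,\rho_c$ be the positive radii of $S_k$. Let $L$ be the set of $l\in S_k$ for which $\bar x_l$ is algebraic over $\C(\bar x_m:m\in S_l)$. Then $|L|=c$ and $\alpha(S_k\setminus L)=0$. Let $J(\tau)$ be the first minimizer for $b(s,\tau)$ in some fixed ordering of the subsets of $S_k$.

\begin{proposition}\label{prop:gain}
With this notation,
\[
 \int_0^1\sum_{l\in S_k\setminus J(\tau)}(w_l+\partial_sb_l)\,d\tau
 \ge\frac c3+\sum_{j=1}^c\varphi(s,\rho_j)-\sum_{l\in L}\chi(s,\theta_l).
\]
\end{proposition}

\begin{proof}
For $r>0$, put $b^{(r)}_l=\min(b_l,r)$. The function $\tau\mapsto B(b^{(r)})$ is absolutely continuous. At $\tau=0$, the choice $J=S_k\setminus L$ bounds it by $\sum_{l\in L}\min(b_l(s,0),r)$. For $\tau$ near one, all $b_l^{(r)}$ equal $r$. The least value of $\alpha(J)$ with $|J|=m$ is the sum of the $m$ smallest radii, so $B(b^{(r)})$ then equals $\sum_j\min(\rho_j,r)$.

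By Lemma~\ref{lem:exchange} in Appendix~\ref{app:exchange}, some minimizer for $b^{(r)}$ contains every $l\in J(\tau)$ with $b_l<r$. Hence, almost everywhere,
\[
 \frac d{d\tau}B(b^{(r)})\le\sum_{l\in S_k\setminus J(\tau),\ b_l<r}\partial_\tau b_l.
\]
Integration in $\tau$ gives
\[
 \int_0^1\sum_{l\in S_k\setminus J(\tau),\ b_l<r}\partial_\tau b_l\,d\tau
 \ge\sum_{j=1}^c\min(\rho_j,r)-\sum_{l\in L}\min(b_l(s,0),r).
\]
Integrate this against $\kappa(s)\,dr/r^2$ on $(0,\infty)$, and add $2/(3s)$ times its limit as $r\to\infty$. By \eqref{eq:flux}, the left side becomes the integral in the statement. Both sums on the right have $c$ terms, and
\[
 \int_0^\infty\{\min(\rho,r)-\min(\rho',r)\}\,\frac{dr}{r^2}=\log\frac\rho{\rho'}.
\]
So the right side becomes $\sum_j\varphi(s,\rho_j)-\sum_{l\in L}\varphi(s,b_l(s,0))$. Apply Lemma~\ref{lem:scalar}.
\end{proof}

\subsection{Cancellation along the path}

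\begin{proposition}\label{prop:cancel}
There is an integrable function $\Theta$ on $[1,3/2]$ with integral zero such that, for $s$ different from all $\theta_i$,
\[
 \av{\sum_{j=1}^c\varphi(s,\rho_j)-\sum_{l\in L}\chi(s,\theta_l)}\ge\Theta(s).
\]
\end{proposition}

\begin{proof}
Put $c_{j,k}=c_j(S_k)$ for $h\le j\le k\le n$. Then $c_{h,k}=c_{j,n}=0$. The function $\varphi$ is increasing in $\rho$. Corollary~\ref{cor:radii} and summation by parts therefore give
\[
 \av{\sum_{j=1}^c\varphi(s,\rho_j)}\ge\sum_{h<i\le k}(c_{i,k}-c_{i-1,k})\,\varphi(s,1-s/\theta_i).
\]
For $m\ge k$, the average of $|L\cap(m,n]|$ is $c_{k,m}$. Thus
\[
 \av{\sum_{l\in L}\chi(s,\theta_l)}=\sum_{l>k}(c_{k,l-1}-c_{k,l})\,\chi(s,\theta_l).
\]
For $h<i<l\le n$, define the real numbers $\pi_{il}=c_{i,l-1}-c_{i-1,l-1}-c_{i,l}+c_{i-1,l}$. By telescoping, the difference of the two right sides is
\[
 \Theta(s)=\sum_{h<i\le k(s)<l}\pi_{il}\bigl\{\varphi(s,1-s/\theta_i)-\chi(s,\theta_l)\bigr\}.
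\]
The term with indices $i,l$ occurs exactly for $\theta_l\le s<\theta_i$. Its integral vanishes by \eqref{eq:kernel}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Fix a component $X$ of $C_h$, and let $\Phi_\tau$ be its potential for the levels $b_l(\cdot,\tau)$. By \eqref{eq:ends}, the number
\[
 M_X=\Phi_\tau(1)=-\int_1^{3/2}\Phi_\tau'(s)\,ds
\]
does not depend on $\tau$. By \eqref{eq:rate} and \eqref{eq:flux}, $-\Phi_\tau'$ is bounded above uniformly in $s$ and $\tau$. We may therefore integrate over $\tau$ and interchange the integrals. Propositions~\ref{prop:rate}, \ref{prop:gain}, and~\ref{prop:cancel} give
\[
 M_X\le\int_1^{3/2}\Bigl(\sum_{i\le k(s)}\sigma_i+\av{E_{k(s)}}\Bigr)\,ds.
\]
Multiply by $\nu_X$, sum over $X$, and use Proposition~\ref{prop:heavy}:
\[
 \sum_X\nu_XM_X\le\mu\sum_i\sigma_i\Bigl(\min\Bigl(\theta_i,\frac32\Bigr)-1\Bigr)+\mu\sum_{a\le h}\sigma_a\Bigl(\theta_a-\frac32\Bigr)
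 =\mu\sum_i\sigma_i(\theta_i-1).
\]
By \eqref{eq:split} and \eqref{eq:ends}, $\Delta$ has a monomial $y^\delta$ with $\sum_lw_l\delta_l\le\mu\sum_i\sigma_i(\theta_i-1)$. Since $\det H$ has degree $\sum_i\sigma_i$, we also have $\sum_ld_l\delta_l=\mu\sum_i\sigma_i$. Adding the two relations gives
\[
 \ord_0\Delta\le\sum_l\delta_l\le\mu\sum_i\sigma_i\theta_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the main theorem]
The variables of weight $1/2$ split off as a sum of squares after a change of coordinates preserving the weights; see \cite{Saito} or \cite[Section~2]{Ma}. Removing them changes neither $A(V)$ nor the right side of \eqref{eq:main}. If no variables remain, both sides are zero. Otherwise $w_1<1/2$, and Lemma~\ref{lem:corank} and Theorem~\ref{thm:disc} prove \eqref{eq:main}. The equality for Brieskorn polynomials was computed in the introduction.
\end{proof}

\appendix

\section{The exchange lemma}\label{app:exchange}

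The following statement is the gross substitutes property \cite{KC} for the valuated matroid \cite{DW} of a matrix. We include the standard proof.

\begin{lemma}\label{lem:exchange}
Let $b^\circ\le b$ coordinatewise, with $b^\circ$ finite, and let $J$ be a minimizer in \eqref{eq:B} for $b$. Some minimizer for $b^\circ$ contains $J_0=\{l\in J:b_l=b_l^\circ\}$.
\end{lemma}

\begin{proof}
Infinite entries of $b$ may be replaced by large finite ones without changing the minimizers. Choose a minimizer $J^\circ$ for $b^\circ$ with $|J^\circ\cap J_0|$ maximal, and suppose that $l\in J_0\setminus J^\circ$.

Complete $(dx_a)_{a\in J}$ by unit vectors to a basis $\mathcal B$ whose determinant has valuation $\alpha(J)$. Choose $\mathcal B^\circ$ in the same way for $J^\circ$. The Grassmann--Pl\"ucker relation gives $g\in\mathcal B^\circ\setminus\mathcal B$ with
\[
 v\det(\mathcal B-dx_l+g)+v\det(\mathcal B^\circ-g+dx_l)\le\alpha(J)+\alpha(J^\circ).
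\]
Make the corresponding exchange in $J$ and $J^\circ$. The sum of the two $\alpha$-values does not increase. The sum of the level terms changes by $b_l-b_l^\circ=0$ if $g$ is a unit vector, and by $b_m^\circ-b_m\le0$ if $g=dx_m$. Both new sets are therefore minimizers. The second contains more elements of $J_0$ than $J^\circ$ does, a contradiction.
\end{proof}

\section{The scalar inequality}\label{app:scalar}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Put $\beta=b_l(s,0)$ and
\[
 p=\frac1s,\qquad z=1-\frac{\theta_l}s,\qquad \ell=-\log(1-z),\qquad \omega=w_l=1-\frac p{1-z}.
\]
Then $0<z<1/3$ and $2/3\le p\le1-z$. Write $\kappa=\kappa(s)=\frac76p-\frac23$. The interval $[\theta_l,s]$ has length $sz$, and the mean of $\kappa(r)$ on it is $\bar\kappa=\frac76p\ell/z-\frac23$. Put $m=\bar\kappa/(1-\frac23\ell)$.

In \eqref{eq:level}, $\kappa(r)$ is decreasing and $1/(\beta+\omega(s-r))$ is increasing. Chebyshev's integral inequality gives
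\[
 1-\tfrac23\ell\le\frac{\bar\kappa}\omega\log\Bigl(1+\frac{\omega sz}\beta\Bigr).
\]
Since $e^q-1\ge qe^{q/2}$ for $q\ge0$, it follows that $\beta\le szm\,e^{-\omega/(2m)}$. Hence
\[
 \chi(s,\theta_l)-\varphi(s,\beta)\ge\Xi:=\kappa\Bigl(\log\frac pm+\frac\omega{2m}\Bigr)+\frac23z(1+p-m).
\]

\emph{Concavity in $p$.} Fix $z$. Then $m$ is a positive multiple of $p-p_0$, where $p_0=4z/(7\ell)<4/7$, and $\kappa=\frac76(p-\frac47)$. For $q(p)=\log(p/m)$ we have $q''>0$, and so
\[
 \bigl((p-\tfrac47)q\bigr)''\le2q'+(p-p_0)q''=-\frac{p_0^2}{p^2(p-p_0)}<0.
\]
The ratio $\kappa/m$ is increasing and concave, and $\omega$ is nonnegative, affine, and decreasing. Their product is concave. The last term of $\Xi$ is affine. It is therefore enough to prove $\Xi\ge1/3$ at $p=1-z$ and at $p=2/3$.

\emph{The case $p=1-z$.} Here $\omega=0$ and $\kappa=\frac12-\frac76z$. The expansion $(1-z)\ell=z-\sum_{j\ge2}z^j/(j(j-1))$ gives
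\[
 \bar\kappa\le\tfrac12-\tfrac7{12}z-\tfrac7{36}z^2-\tfrac7{72}z^3,\qquad
 p(1-\tfrac23\ell)\ge1-\tfrac53z+\tfrac13z^2.
\]
Consequently
\[
 (\tfrac12+\tfrac4{15}z)\,p(1-\tfrac23\ell)-\bar\kappa\ge\frac z{360}(6-30z+67z^2)>0,
\]
that is, $m/p\le\frac12+\frac4{15}z$. Using $\log2>0.693$, we obtain
\begin{align*}
 \Xi&\ge(\tfrac12-\tfrac76z)(0.693-\tfrac8{15}z)+\tfrac23z\bigl\{1+(1-z)(\tfrac12-\tfrac4{15}z)\bigr\}\\
 &\ge0.3465-0.0752z+\tfrac19z^2\ge0.3465-\tfrac94(0.0752)^2>0.3337.
\end{align*}

\emph{The case $p=2/3$.} Here $\kappa=1/9$ and $m=(7\ell/z-6)/(9-6\ell)$. Since $\ell\le z+z^2/2+z^3/2$ for $z\le1/3$,
\[
 (1+3z)(9-6\ell)-(9-12z)(7\ell/z-6)\ge\tfrac32z(1-7z+18z^2)>0.
\]
Thus $m\le(1+3z)/(9-12z)$. As $\Xi$ is decreasing in $m$, it is at least
\[
 \Xi_0(z)=\frac19\log\frac{6-8z}{1+3z}+\frac1{18}\Bigl(\frac1{2(1-z)}+\frac{13}{2(1+3z)}-4\Bigr)+\frac23z\Bigl(\frac53-\frac{1+3z}{9-12z}\Bigr).
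\]
On $[0,1/3]$, the second derivatives of the three terms are at most $1$, $(27/8+117)/18$, and $0$. So $\Xi_0''\le8$. Direct evaluation gives
\[
\begin{array}{c|cccccc}
 z&0&1/15&2/15&1/5&4/15&1/3\\\hline
 \Xi_0(z)>&0.365&0.344&0.339&0.340&0.342&0.338
\end{array}
\]
Between consecutive nodes, $\Xi_0$ lies at most $\frac88(1/15)^2$ below its linear interpolant. Hence $\Xi_0>0.338-1/225>1/3$.
\end{proof}

\section{Estimates for the variables of large weight}\label{app:heavy}

\begin{proof}[Proof of Proposition~\ref{prop:heavy}]
Assume $h\ge1$. The polynomial $f$ has degree at most two in $x_1,\ldots,x_h$. The leading $h\times h$ block $Q$ of $H$ therefore depends only on $x_{h+1},\ldots,x_n$. Let $Q_i$ be its leading $i\times i$ block, and identify $\C^i$ with the span of the first $i$ coordinate axes.

Since $w_1<1/2$, $f$ has no quadratic terms. At a point $u\in\C^h$ we thus have $y_a=0$ for $a\le h$ and $y_l=\frac12u^T\partial_lQ(0)u$ for $l>h$. The critical point is isolated, so
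\begin{equation}\label{eq:bpf}
 \text{for each }u\in\C^h\setminus\{0\}\text{ there is }l>h\text{ with }u^T\partial_lQ(0)u\ne0.
\end{equation}
By Bertini's theorem, a general linear combination of the $\partial_lQ_i(0)$ is nondegenerate. Since $Q(0)=0$, this shows that $\det Q_i\ne0$ as a polynomial. The same observation appears in \cite[Section~3]{Ma}.

\emph{Step 1: the Hessian on $C_h$.} Let $x$ be a general point of a component $X$. The differentials of $y_{h+1},\ldots,y_n$ form a basis of $T_x^*X$. Let $H(x)u=0$. For $\tau\in T_xX$, symmetry gives $\sum_{l>h}u_l(H\tau)_l=0$, so $u\in\C^h$. The functions $y_1,\ldots,y_h$ are affine in the first $h$ variables. They therefore vanish on the line $x+\C u$, which must lie in $X$. Thus $u$ is a tangent vector killed by the differentials of all the $y_l$, and $u=0$. This proves the first assertion.

In particular, the fiber of $\C^n$ over a generic point of $Y_k$, $k\ge h$, is the union of the fibers of the components $X$. Denote averages over this union by $\av{\cdot}_k$.

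\emph{Step 2: dimensions of fibers.} Let $h\le k<n$ with $w_k>w_{k+1}$. For a component $Z$ of $C_k$ and $i\le h$, let $e_i(Z)$ be the generic fiber dimension of $(x_{i+1},\ldots,x_n)$ on $Z$. Thus $|I\cap[i]|=e_i(Z)$. We claim that
\begin{equation}\label{eq:mass}
 \av{e_i}_k\le2\sum_{a\le i,\ \sigma_a\le w_{k+1}}\sigma_a.
\end{equation}
The indices in this sum form an interval $[i']$, possibly empty.

A general fiber is a subvariety of a translate of $\C^i$. Its cone at infinity, for the ordinary degree, has dimension $e_i(Z)$. Let $u$ be a nonzero vector in this cone. The equations $y_1=\cdots=y_k=0$ give
\[
 Qu=0,\qquad u^T(\partial_lQ)u=0\quad(h<l\le k).
\]
Let $a$ be the largest index with $u_a\ne0$, and let $u'$ be the part of $u$ in the coordinates of weight $w_a$. By \eqref{eq:bpf}, some $l>h$ has $u'^T\partial_lQ(0)u'\ne0$, and then $w_l=\sigma_a$. The entry $\partial_lQ_{jm}$ has degree $2w_a-w_j-w_m$. Hence $u^T(\partial_lQ)u=u'^T\partial_lQ(0)u'\ne0$. It follows that $l>k$, so $\sigma_a\le w_{k+1}$ and $a\le i'$. The cone therefore lies in the kernel of $Q_{i'}$ in $\C^{i'}$. So $Q_{i'}$ has corank at least $e_i(Z)$ on $Z$. If $i'=0$, this proves \eqref{eq:mass}.

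Otherwise, the entries of $Q_{i'}$ have degree at most $\sigma_{i'}<w_k$, so they involve only $x_{k+1},\ldots,x_n$. Apply Lemma~\ref{lem:lip} to $\C^n$, with $e=0$, $j=k$, and $\xi_1=\cdots=\xi_k=1$. On each branch, $Q_{i'}(x)\equiv Q_{i'}(x')$ modulo $t$. Thus $\av{v(\det Q_{i'})}\ge\av{e_i}_k$. The norm of $\det Q_{i'}$ is a nonzero polynomial of degree $\mu\sum_{a\le i'}\sigma_a$, and each $y_l$ has degree greater than $1/2$. Its valuation is at most $2\mu\sum_{a\le i'}\sigma_a$. This proves \eqref{eq:mass}.

\emph{Step 3: the indices outside $S$.} Let $Z\subset X$ be a component of $C_k$, and put $r=|(k,n]\setminus S|$. We show that
\begin{equation}\label{eq:outside}
 r\le e_h(Z).
\end{equation}
At a general point of $X$, use $y_{h+1},\ldots,y_n$ as coordinates, so that $\partial x_l/\partial y_m=G_{lm}$. The differentials of $x_{k+1},\ldots,x_n$ satisfy $r$ independent relations $\sum_{l>k}g_lG_{lm}=0$, $m>h$. By symmetry, the vectors $\sum_{l>k}g_l\,\partial/\partial y_l$ kill $x_{h+1},\ldots,x_n$. They also kill $y_{h+1},\ldots,y_k$. The map on $X$ given by all these functions thus has generic fiber dimension at least $r$. Hence every component of every nonempty fiber has dimension at least $r$. Near a general point of $Z$, the fiber through that point lies in $Z$. This proves \eqref{eq:outside}.

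\emph{Step 4: summation.} Let $k=k(s)$, so that $w_k>w_{k+1}$ if $k<n$. Since $E_n=0$, assume $k<n$. We have
\[
 E_k=\int_{1/3}^{1/2}\#\{a\in I:w_a>\omega\}\,d\omega+\int_0^{1/3}\#\{l>k:l\notin S,\ w_l<\omega\}\,d\omega.
\]
By \eqref{eq:mass}, the average of the first integral is at most $2\sum\sigma_a(w_a-\frac13)$, summed over the $a\le h$ with $\sigma_a\le w_{k+1}$.

In the second integral, the set $\{l>k:w_l<\omega\}$ is empty or equals $(k',n]$ with $k'\ge k$ and $w_{k'}>w_{k'+1}$. Apply \eqref{eq:outside} and \eqref{eq:mass} with $k'$ in place of $k$. The average of the integrand is at most $2\sum\sigma_a$, summed over the $a\le h$ with $\sigma_a\le w_{k+1}$ and $\sigma_a<\omega$. Integrating and adding, we get
\[
 \av{E_k}_k\le2\sum_{a\le h,\ \sigma_a\le w_{k+1}}\sigma_a\Bigl(w_a-\frac13+\frac13-\sigma_a\Bigr)
 =2\sum_{a\le h,\ \sigma_a\le w_{k+1}}\sigma_a(3w_a-1).
\]
The condition $\sigma_a\le w_{k+1}$ implies $s\ge\theta_{k+1}\ge1/(2w_a)$. The index $a$ therefore contributes on an interval of length at most $(3w_a-1)/(2w_a)$, and its total contribution is at most $\sigma_a(3w_a-1)^2/w_a$. Finally, for $1/3<w_a<1/2$,
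\[
 \frac{(3w_a-1)^2}{w_a}\le\frac{3w_a-1}{2(1-w_a)}=\theta_a-\frac32,
\]
because this inequality is equivalent to $(1-2w_a)(2-3w_a)\ge0$. This proves the second assertion.
\end{proof}

\end{document}
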